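\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\brick}{brick}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

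\title[Exponentially large bricks]{Exponentially large bricks and the second brick-Brauer--Thrall conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G10, 16G60, 16E45, 11A55}
\keywords{brick, brick-directed algebra, Brauer--Thrall conjectures, $g$-fan, matrix problem, $q$-deformed rational number}

\begin{abstract}
By theorems of Bongartz, the representation-finiteness of an algebra of dimension $d$ is decided by modules whose dimension is linear in $d$. We prove that for bricks there is not even a polynomial bound. Over every algebraically closed field and for each $m\geq 3$, we construct a brick-directed algebra with two simple modules and of dimension $m^2+m+1$ which has exactly $3\cdot 2^{m-1}$ bricks, some of dimension exponential in $m$. It belongs to a family of algebras with two parameters $q$ and $t$, and we determine the brick-infinite members of this family: they occur exactly when $t$ is the $q$-deformation of a rational number with a short continued fraction. Some of them have infinite families of bricks of equal dimension, but only in dimensions exponential in $m$. Hence the second brick-Brauer--Thrall conjecture has no effective form with a polynomial bound.
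\end{abstract}

\maketitle
\tableofcontents

\section{Summary and Main Results}\label{Sec: Summary}

We begin with the question behind this paper and the answers we obtain. Conventions are collected at the end of the section, and the background is in Section \ref{Sec: Preliminaries}. All algebras are basic and finite dimensional over an algebraically closed field $k$, of arbitrary characteristic.

\subsection{Bounds for indecomposables and for bricks}
A module is a \emph{brick} if its endomorphism algebra is $k$, and an algebra is \emph{brick-finite} if it has finitely many bricks up to isomorphism. Much recent work asks how far the theory of representation-finite algebras survives when indecomposables are replaced by bricks. For instance, Asai, Iyama, Mousavand and Paquette \cite{AIMP} call an algebra \emph{brick-directed} if it has no cycle of non-zero non-isomorphisms between bricks. They show that brick-finite algebras of this kind share several features of representation-directed algebras, and they ask what happens in the brick-infinite case.

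The central open problem in this direction is the \emph{second brick-Brauer--Thrall conjecture} (2nd bBT) of Mousavand \cite{Mo}; see also \cite{CKW} and the survey \cite{MP1}. It predicts that a brick-infinite algebra has infinitely many bricks of one dimension. The brick version of the first Brauer--Thrall conjecture is proved in \cite{ST}. The second is known, among other cases, for algebras with Krull--Gabriel dimension \cite{Sc}, and for algebras whose $g$-fan misses a lattice point \cite{MP2}. Demonet's conjecture says that every brick-infinite algebra has the latter property.

For indecomposables, the second Brauer--Thrall theorem \cite{Ba} has a sharp quantitative form, due to Bongartz. Let $A$ have dimension $d$.
\begin{itemize}
\item If $A$ is representation-finite, its indecomposable modules have dimension at most $\max(2d,30)$; see \cite[Theorem 20]{Bo2}.
\item Otherwise, $A$ has infinitely many indecomposable modules of some dimension at most $\max(4d,30)$; see \cite{Bo1}.
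\end{itemize}
So infinite type always has a small witness. Our main result is that both statements fail for bricks by a super-polynomial margin, already for two simple modules. We write $F_1=F_2=1$, $F_3=2,\dots$ for the Fibonacci numbers.

\begin{theorem}[Cor. \ref{Cor: Fibonacci}]\label{Thm: main}
For each $m\geq 3$, there exist algebras $A$ and $A'$ of dimension $m^2+m+1$, each with two simple modules, such that:
\begin{enumerate}
\item $A$ is brick-directed and has exactly $3\cdot2^{m-1}$ bricks, one of which has dimension at least $mF_{m+1}$;
\item $A'$ has infinitely many bricks of some dimension, but only finitely many bricks of dimension less than $mF_m$.
\end{enumerate}
\end{theorem}

For $m=30$ these algebras have dimension $931$, so the classical bounds would be $1862$ and $3724$. Yet $A$ has a brick of dimension $40{,}902{,}299$, and $A'$ has no infinite family of bricks in any dimension below $25{,}279{,}011$.

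Exponentially many bricks are easy to obtain if the number of simple modules may grow. Preprojective algebras of type $\mathbb A_n$ are examples, but their bricks have dimension at most $n$. For two simple modules, the closest earlier result is the theorem of Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AH+} that every complete sign-coherent fan in the plane is a $g$-fan. The fans in part (1) were therefore known to occur, and the new point is the size of the algebra. We know of no earlier brick-finite algebras whose bricks outgrow every polynomial in the dimension of the algebra.

\subsection{Brick-finiteness and continued fractions}
Theorem \ref{Thm: main} follows from an exact description of one family of algebras. Every positive rational number $r$ is obtained from $1$ by a unique sequence of moves $r\mapsto r+1$ and $r\mapsto r/(r+1)$. The \emph{depth} of $r$ is one more than the number of moves. It equals the sum of the partial quotients of $r$, and also the depth of $1/r$. For $j\geq1$, let $\cR_j$ consist of $0$, the positive rationals of depth at most $j$, and the negatives of those of depth at most $j-1$. Thus $|\cR_j|=3\cdot 2^{j-1}-1$.

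For $q\in k^\times$, define $[r]_q\in\mathbb P^1(k)$ by $[0]_q=0$, $[1]_q=1$ and, for $r>0$,
\begin{equation}\label{Eq: q-rationals}
[r+1]_q=1+q[r]_q,\qquad
\Big[\frac r{r+1}\Big]_q=\frac{q[r]_q}{1+q[r]_q},\qquad
\Big[-\frac1r\Big]_q=-\frac1{q[r]_q}.
\end{equation}
These are the $q$-deformed rationals of Morier-Genoud and Ovsienko \cite{MO,LM}.

Let $m\geq2$ and $q,t\in k^\times$, where $q^j\neq1$ for $1\leq j<m$. In Section \ref{Sec: Algebras} we construct an algebra $A_m(q,t)$ of dimension $m^2+m+1$ with two simple modules.

\begin{theorem}[Theorems \ref{Thm: finite case} \& \ref{Thm: infinite case}]\label{Thm: classification}
Let $A=A_m(q,t)$, and write rational numbers as $y/z$ in lowest terms with $z>0$.
\begin{enumerate}
\item $A$ is brick-finite if and only if $t\neq[r]_q$ for all $r\in\cR_{m-1}$.
\item In that case $A$ is brick-directed. It has one brick of dimension vector $(mz-y,z)$ for each $y/z\in\cR_m$, one of dimension vector $(1,0)$, and no others.
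\item Suppose that $t=[r]_q$ for exactly one $r=y/z\in\cR_{m-1}$, and that $r\notin\mathbb Z$. Then $A$ has infinitely many bricks of some dimension, and all but finitely many bricks have dimension at least $(m+1)z-y$.
\end{enumerate}
\end{theorem}

The starting point is the matrix problem used by Bodnarchuk and Drozd for stable vector bundles on a cuspidal cubic \cite{BD,BDG}. That problem reproduces itself under reduction, following the Euclidean algorithm, and it has a one-parameter family of bricks for each coprime pair of sizes. We extend its coefficients to $k[x]/(x^m)$, twist it by an automorphism of this ring, and fix the constant terms of its loops. This removes the parameters. The problem still reproduces itself, and each Euclidean step costs just one power of $x$. We then pass to an algebra by tilting.

To measure the outcome, let $\mathsf b(d)$ be the supremum of the dimensions of bricks over brick-finite algebras of dimension at most $d$. Let $\mathsf f(d)$ be the supremum, over brick-infinite algebras of dimension at most $d$, of the least dimension containing infinitely many bricks. This least dimension is $\infty$ for a counterexample to the 2nd bBT.

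\begin{corollary}[Cor. \ref{Cor: lower bounds} \& Prop. \ref{Prop: upper bounds}]
Let $\varphi=(1+\sqrt5)/2$ and $d\geq 64$. Then
\[
\varphi^{\sqrt d}\leq\mathsf b(d)<\infty\qquad\text{and}\qquad \varphi^{\sqrt d}\leq\mathsf f(d).
\]
If $k$ is uncountable, the 2nd bBT holds over $k$ if and only if $\mathsf f(d)<\infty$ for all $d$.
\end{corollary}

\begin{remark}
We neither prove nor disprove the 2nd bBT itself, and all our algebras satisfy it. What we rule out is its effective form, and with it any proof that produces a family of bricks of polynomial size. The same holds for Demonet's conjecture: the first lattice point outside the $g$-fan can be exponentially far from the origin (Theorem \ref{Thm: infinite case}).
\end{remark}

\medskip
\noindent\textbf{Notations and Setting.}
Modules are finite dimensional left modules, and $\tors A$ is the lattice of torsion classes in $\modu A$. The indecomposable projective modules are $P_1,\dots,P_n$, and $n$ is the \emph{rank} of $A$. The dimension vector of $M$ is $(\dim\Hom_A(P_i,M))_i$. Each $\theta\in K_0(\proj A)_{\mathbb R}$ is evaluated on modules through $[P_i](M)=\dim\Hom_A(P_i,M)$. We write $\cT(M)$ for the smallest torsion class containing $M$. An \emph{extension of $U$ by $V$} in a triangulated category is the middle term of a triangle $V\to W\to U\to V[1]$.

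\section{Preliminaries and Background}\label{Sec: Preliminaries}

\subsection{Silting complexes and torsion classes}
An object of $K^b(\proj A)$ is \emph{two-term} if it is isomorphic to a complex concentrated in degrees $-1$ and $0$. Such objects are closed under extensions. A two-term complex $U$ is \emph{presilting} if $\Hom(U,U[1])=0$, and \emph{silting} if it moreover has $n$ non-isomorphic indecomposable summands. Below, (pre)silting complexes are always two-term. We use the following known facts.

\begin{proposition}\label{Prop: facts}
Let $A$ be an algebra of rank $n$.
\begin{enumerate}
\item \cite{AIR,DIJ} Each presilting complex lies in $\add T$ for a basic silting complex $T$. The classes of the indecomposable summands of $T$ form a basis of $K_0(\proj A)$. The cones $C(T)$ spanned by these bases are the maximal cones of a fan $\Sigma(A)$, called the $g$-fan.
\item \cite{AI,DIJ} A presilting complex is determined by its class. It can be represented by a complex whose two terms have no non-zero common summand.
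\item \cite{AIR} The map $T\mapsto\Fac H^0(T)$ is a bijection from basic silting complexes to functorially finite torsion classes. Each such class has exactly $n$ \emph{mutations}, one across each facet of its cone. Each mutation covers it or is covered by it.
\item \cite[Theorem 3.1]{DIJ} Let $\cT,\cU\in\tors A$, with $\cT$ functorially finite. If $\cU\subsetneq\cT$, then $\cU\subseteq\cT'\subsetneq\cT$ for a mutation $\cT'$ of $\cT$. The same holds with all inclusions reversed.
\item \cite{BST,As2} If $\cT=\Fac H^0(T)$ and $\theta$ is an interior point of $C(T)$, then $\theta$ is positive on the non-zero modules of $\cT$ and negative on those of $\cT^\perp$.
\item \cite{DI+} A brick $B$ is determined by $\cT(B)$, and also by ${}^\perp B$.
\item \cite{DIJ,DI+,As1,Tr} $A$ is brick-finite if and only if $\Sigma(A)$ is finite, if and only if $\tors A$ is finite. In that case $\Sigma(A)$ is complete, and every brick labels a cover relation in $\tors A$. The dimension vector of a label is primitive and orthogonal to the common facet of the two corresponding cones.
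\end{enumerate}
\end{proposition}

By (1), a lattice point lies in a cone of $\Sigma(A)$ if and only if it is the class of a presilting complex. By (3) and (4), in rank two every functorially finite torsion class other than $0$ and $\modu A$ has one smaller and one larger mutation.

We also use \cite[Theorem 1.7]{AIMP}: a brick-finite algebra is brick-directed if and only if $\tors A$ is extremal, that is, has a chain of length $|\brick A|$.

\subsection{$q$-deformed rationals}
We need to know that distinct rationals have distinct deformations in every characteristic.

\begin{lemma}\label{Lem: distinct}
Fix $j\geq 1$. For all but finitely many $q\in k^\times$, the values $[r]_q$ with $r\in\cR_j$ are pairwise distinct elements of $k$.
\end{lemma}

\begin{proof}
It is enough to show that they are distinct rational functions in an indeterminate $q$. By induction on the depth, $[r]_q$ is a non-zero element of $k[[q]]$ for $r>0$. Its constant term is $0$ if $r<1$. If $r>1$, its constant term is $1$ and $[r]_q\neq1$. Hence $[r]_q$ determines whether $r=1$ and, if not, the last move leading to $r$. The maps in \eqref{Eq: q-rationals} are injective, so induction gives distinct values on the positive rationals. The values on negative rationals are then distinct from each other, and they have a pole at $q=0$.
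\end{proof}

\subsection{Twisted complexes}\label{Subsec: twisted}
We recall a simple case of the construction in \cite{BK}. Let $\mathcal B$ be a dg algebra concentrated in degrees $0$ and $1$, with closed orthogonal idempotents $e_1+e_2=1$. Let $\per\mathcal B$ be the perfect derived category of right dg modules. Take a finite direct sum $M$ of copies of $e_1\mathcal B$ and $e_2\mathcal B$, and an endomorphism $B$ of $M$ of degree $1$ which is strictly triangular for some ordering of the summands. Since $\mathcal B^2=0$, adding $B$ to the differential gives a dg module $(M,B)$. It is semi-free, and is an iterated extension of the $e_i\mathcal B$.

The spaces $\Hom_{\per\mathcal B}((M,B),(M',B')[i])$ are the cohomology groups of
\begin{equation}\label{Eq: Hom complex}
\Hom^0_{\mathcal B}(M,M')\longrightarrow\Hom^1_{\mathcal B}(M,M'),\qquad g\longmapsto dg+B'\cdot g-g\cdot B.
\end{equation}
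In particular, they vanish for $i\neq0,1$. The extension defined by $\xi\in\Hom^1_{\mathcal B}(M,M')$ is $M'\oplus M$ twisted by $\left(\begin{smallmatrix}B'&\xi\\0&B\end{smallmatrix}\right)$.

\section{A self-reproducing matrix problem}\label{Sec: Matrix problem}

This section uses only linear algebra. Until the end of Section \ref{Sec: Algebras}, we fix $m\geq2$ and $q\in k^\times$ with $q^j\neq1$ for $1\leq j<m$. Let $\sigma$ be the automorphism of $k[x]$ with
\[
\sigma(x)=q^{-1}x.
\]
It acts entrywise on polynomial matrices.

\subsection{Data and their extensions}
Let $(\alpha,\beta)\in k^2$. A \emph{datum of type $(\alpha,\beta)$} is a tuple $X=(X_1,X_2;a,b_1,b_2)$, where $X_1,X_2$ are finite dimensional vector spaces and
\[
a\in\Hom_k(X_1,X_2)[x],\qquad b_1\in\alpha+x\End_k(X_1)[x],\qquad b_2\in\beta+x\End_k(X_2)[x].
\]
We require $b_1-\alpha$ and $b_2-\beta$ to be strictly triangular in some bases of $X_1$ and $X_2$. The \emph{elementary data} $D_1$ and $D_2$ are the unique ones with spaces $(k,0)$ and $(0,k)$.

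For data $X,Y$ of the same type, put
\begin{align*}
C^0(X,Y)&=\Hom_k(X_1,Y_1)[x]\oplus\Hom_k(X_2,Y_2)[x]\oplus x\Hom_k(X_2,Y_1)[x],\\
C^1(X,Y)&=\Hom_k(X_1,Y_2)[x]\oplus x\Hom_k(X_1,Y_1)[x]\oplus x\Hom_k(X_2,Y_2)[x].
\end{align*}
Define a $k$-linear map $\delta\colon C^0(X,Y)\to C^1(X,Y)$ by $\delta(g_1,g_2,v)=(h,f_1,f_2)$, where
\begin{equation}\label{Eq: delta}
\begin{aligned}
h&=a^Yg_1-\sigma(g_2)a^X,\\
f_1&=b_1^Yg_1-\sigma(g_1)b_1^X-\sigma(v)a^X,\\
f_2&=b_2^Yg_2-\sigma(g_2)b_2^X+a^Yv.
\end{aligned}
\end{equation}
The constant terms of $f_1$ and $f_2$ vanish, because those of $b_1$ and $b_2$ are fixed scalars.

For $l\geq0$, let $E_l(X,Y)$ be the cokernel of $\delta$ when $h,f_1,f_2$ are all taken modulo $x^l$. Let $E_l^+(X,Y)$ be the cokernel when $h$ is taken modulo $x^l$ and $f_1,f_2$ modulo $x^{l+1}$. Note that $E_0=E_0^+=0$.

For $\xi=(h,f_1,f_2)\in C^1(X,Y)$, let $X*_\xi Y$ be the datum on the spaces $Y_i\oplus X_i$ with matrices
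\[
\begin{pmatrix}a^Y&h\\0&a^X\end{pmatrix},\qquad
\begin{pmatrix}b_1^Y&f_1\\0&b_1^X\end{pmatrix},\qquad
\begin{pmatrix}b_2^Y&f_2\\0&b_2^X\end{pmatrix}.
\]

The role of the twist is that $1-\sigma$ is invertible in degrees $1,\dots,m-1$, as in the formal theory of $q$-difference equations.

\begin{lemma}\label{Lem: basic}
Consider data of type $(\alpha,\beta)$ with $\alpha\beta\neq0$, and let $0\leq l\leq m$.
\begin{enumerate}
\item If $l<m$, the projection $E_l^+(X,Y)\to E_l(X,Y)$ is bijective.
\item $E_l(D_1,D_1)=E_l(D_2,D_2)=E_l(D_2,D_1)=0$, and $\dim E_l(D_1,D_2)=l$.
\item If $\alpha+\beta=0$ and $l\geq2$, then $E_l(Z,Z)\neq0$ for every $Z=D_1*_\xi D_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $l\geq1$. For constant matrices $c_1,c_2$, in the truncation defining $E_l^+$ we have
\[
\delta(x^lc_1,x^lc_2,0)=(1-q^{-l})\,(0,\alpha x^lc_1,\beta x^lc_2).
\]
These are all the elements that vanish in the truncation defining $E_l$.

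(2) For $(D_i,D_i)$, the map $\delta$ is a non-zero multiple of $1-\sigma\colon k[x]\to xk[x]$, which is surjective modulo $x^m$. Next, $C^1(D_2,D_1)=0$. Finally, $C^0(D_1,D_2)=0$ and $C^1(D_1,D_2)=k[x]$.

(3) Here $Z=(k,k;a,\alpha,\beta)$ for a polynomial $a$, with constant term $a_0$. Since $E_l$ surjects onto $E_2$, we may assume $l=2$. Modulo $x^2$, the spaces $C^0(Z,Z)$ and $C^1(Z,Z)$ have dimensions $5$ and $4$. So it suffices to find two independent elements in the kernel of $\delta$. One is $(1,1,0)$. Choose $c\in k$ with $\beta(1-q^{-1})c=-a_0$. Then, modulo $x^2$,
\[
\delta(q^{-1}cx,\,cx,\,x)=\big(0,\,-q^{-1}a_0(\alpha/\beta+1)x,\,0\big)=0.\qedhere
\]
\end{proof}

\subsection{The Euclidean step}
Given a type $\lambda=(\alpha,\beta)$, put
\[
\lambda_L=(q^{-1}\alpha,\ \alpha+\beta),\qquad \lambda_R=(\alpha+\beta,\ q\beta).
\]
For a datum $X$ of type $\lambda_L$, respectively $\lambda_R$, define
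\begin{align*}
LX&=\left(X_2\oplus X_1,\ X_2;\ \begin{pmatrix}1&0\end{pmatrix},\ \begin{pmatrix}b_2-\beta&xa\\0&qb_1\end{pmatrix},\ \beta\right),\\
RX&=\left(X_1,\ X_1\oplus X_2;\ \begin{pmatrix}1\\0\end{pmatrix},\ \alpha,\ \begin{pmatrix}b_1-\alpha&0\\xa&q^{-1}b_2\end{pmatrix}\right).
\end{align*}
Both are data of type $\lambda$. The linear parts of these constructions are
\begin{align*}
\iota_L(h,f_1,f_2)&=\left(0,\ \begin{pmatrix}f_2&xh\\0&qf_1\end{pmatrix},\ 0\right)\in C^1(LX,LY),\\
\iota_R(h,f_1,f_2)&=\left(0,\ 0,\ \begin{pmatrix}f_1&0\\xh&q^{-1}f_2\end{pmatrix}\right)\in C^1(RX,RY).
\end{align*}
Thus, after reordering direct summands,
\begin{equation}\label{Eq: extensions}
L(X*_\xi Y)=LX*_{\iota_L\xi}LY,\qquad R(X*_\xi Y)=RX*_{\iota_R\xi}RY.
\end{equation}

The next proposition is the key calculation of the paper.

\begin{proposition}\label{Prop: reduction}
Let $l\geq1$. For data $X,Y$ of type $\lambda_L$, respectively $\lambda_R$, the maps $\iota_L$ and $\iota_R$ induce isomorphisms
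\[
E^+_{l-1}(X,Y)\cong E_l(LX,LY),\qquad E^+_{l-1}(X,Y)\cong E_l(RX,RY).
\]
\end{proposition}

\begin{proof}
All cochains of type $\lambda$ are taken modulo $x^l$. Let $\overline C$ be the truncation of $C^1(X,Y)$ that defines $E_{l-1}^+$.

We first treat $L$. Write an element of $C^0(LX,LY)$ as $\left(\left(\begin{smallmatrix}p&w\\u&s\end{smallmatrix}\right),g,v\right)$. The first component of its image is $(p-\sigma(g)\ \ w)$, which takes all values. Hence $E_l(LX,LY)$ is the space $K$ of triples $(0,M,f)$, modulo the images of the elements with $g=\sigma^{-1}(p)$ and $w=0$. Define
\[
\pi\colon K\to\overline C,\qquad \pi(0,M,f)=\big(x^{-1}M_{12},\ q^{-1}M_{22},\ M_{11}+\sigma(f)\big).
\]
Then $\pi\iota_L$ is the identity. The kernel of $\pi$ consists exactly of the elements
\[
\delta\left(0,0,\begin{pmatrix}v_1\\v_2\end{pmatrix}\right)=\left(0,\ \begin{pmatrix}-\sigma(v_1)&0\\-\sigma(v_2)&0\end{pmatrix},\ v_1\right).
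\]
It remains to apply $\pi$ to $(0,M,f)=\delta\left(\left(\begin{smallmatrix}p&0\\u&s\end{smallmatrix}\right),\sigma^{-1}(p),0\right)$. By \eqref{Eq: delta},
\begin{align*}
M_{12}&=x\big(a^Ys-\sigma(p)a^X\big),\\
M_{22}&=q\big(b_1^Ys-\sigma(s)b_1^X\big)-x\sigma(u)a^X,\\
M_{11}&=(b_2^Y-\beta)p-\sigma(p)(b_2^X-\beta)+xa^Yu,\\
\sigma(f)&=\beta\big(p-\sigma(p)\big).
\end{align*}
As $\sigma(xu)=q^{-1}x\sigma(u)$, we obtain $\pi(0,M,f)=\delta(s,p,xu)$. The triples $(s,p,xu)$ exhaust $C^0(X,Y)$, and the first isomorphism follows.

For $R$, write an element of $C^0(RX,RY)$ as $\left(g,\left(\begin{smallmatrix}p&u\\w&s\end{smallmatrix}\right),v\right)$. The first component of its image has entries $g-\sigma(p)$ and $-\sigma(w)$. So we restrict to $g=\sigma(p)$ and $w=0$, and to triples $(0,f,M)$. Define
\[
\pi(0,f,M)=\big(x^{-1}M_{21},\ M_{11}+\sigma^{-1}(f),\ qM_{22}\big).
\]
Again $\pi\iota_R$ is the identity, and the kernel of $\pi$ consists of the elements
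\[
\delta\big(0,0,(v_1\ \ v_2)\big)=\left(0,\ -\sigma(v_1),\ \begin{pmatrix}v_1&v_2\\0&0\end{pmatrix}\right).
\]
For $(0,f,M)=\delta\left(\sigma(p),\left(\begin{smallmatrix}p&u\\0&s\end{smallmatrix}\right),0\right)$ we find
\begin{align*}
M_{21}&=x\big(a^Yp-\sigma(s)a^X\big),\\
M_{11}&=(b_1^Y-\alpha)p-\sigma(p)(b_1^X-\alpha)-x\sigma(u)a^X,\\
M_{22}&=q^{-1}\big(b_2^Ys-\sigma(s)b_2^X\big)+xa^Yu,\\
\sigma^{-1}(f)&=\alpha\big(p-\sigma(p)\big).
\end{align*}
As $\sigma(qxu)=x\sigma(u)$, this gives $\pi(0,f,M)=\delta(p,s,qxu)$, and we conclude as before.
\end{proof}

\section{The algebras $A_m(q,t)$}\label{Sec: Algebras}

We now place two copies of the matrix problem inside the two-term complexes over one algebra. Together they will account for a half-plane of its $g$-fan. Fix $t\in k^\times$ and put $\cO=k[x]/(x^m)$.

\subsection{Construction}
Define a dg algebra $\cA=\cA^0\oplus\cA^1$ by
\[
\cA^0=\begin{pmatrix}\cO&x\cO\\0&\cO\end{pmatrix},\qquad
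\cA^1=\begin{pmatrix}x\cO&x\cO\\\cO&x\cO\end{pmatrix}\Big/\begin{pmatrix}0&x\cO\\0&0\end{pmatrix}.
\]
The product on $\cA^0$ is the matrix product. The bimodule structure on $\cA^1$ is $g\cdot B\cdot g'=\sigma(g)Bg'$. With $\Lambda=\operatorname{diag}(-t,1)$, the differential is
\[
dg=\Lambda g-\sigma(g)\Lambda.
\]
It takes values in $\cA^1$ and satisfies the Leibniz rule. Let $G_i=e_i\cA$, where $e_1,e_2$ are the diagonal idempotents.

Consider the two types
\[
\lambda_+=(-t,1),\qquad\lambda_-=(-q^{-1},-t),
\]
and put $l_+=m$ and $l_-=m-1$.

\begin{lemma}\label{Lem: roots}
To each datum $X$ of type $\lambda_\pm$ one can assign an object $\Phi_\pm X$ of $\per\cA$ with the following properties.
\begin{enumerate}
\item $(\Phi_+D_1,\Phi_+D_2)=(G_1,G_2)$ and $(\Phi_-D_1,\Phi_-D_2)=(G_2[1],G_1)$. In general, $\Phi_\pm X$ is an iterated extension of $\dim X_i$ copies of $\Phi_\pm D_i$, for $i=1,2$.
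\item There is an isomorphism $E_{l_\pm}(X,Y)\cong\Hom(\Phi_\pm X,\Phi_\pm Y[1])$ under which the class of $\xi$ defines the extension $\Phi_\pm(X*_\xi Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the elements of $\cA^0$ and $\cA^1$ as $\left(\begin{smallmatrix}g_1&v\\0&g_2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}f_1&*\\h&f_2\end{smallmatrix}\right)$. Let $\Phi_+X$ be $\bigoplus_iX_i\otimes G_i$, twisted by $\left(\begin{smallmatrix}b_1&*\\a&b_2\end{smallmatrix}\right)-\Lambda$. Then \eqref{Eq: Hom complex} is the map \eqref{Eq: delta} modulo $x^m$, and the claims follow from Section \ref{Subsec: twisted}.

For $\Phi_-$ we use the dg endomorphism algebra $\cA'$ of $G_2[1]\oplus G_1$, which satisfies $\per\cA'\simeq\per\cA$. It is obtained from $\cA$ by moving $v$ to degree $1$, moving $h$ to degree $0$, and changing the sign of $d$ on $e_2\cA e_2$. Apart from products within the two diagonal copies of $\cO$, the only products of components that can be non-zero are
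\begin{equation}\label{Eq: products}
\begin{gathered}
g_1\cdot v\cdot g_2=g_1vg_2,\qquad g_2\cdot h\cdot g_1=\sigma(g_2)hg_1,\qquad g_i\cdot f_i\cdot \tilde g_i=\sigma(g_i)f_i\tilde g_i,\\
v\cdot h=\sigma(v)h\in e_1\cA^1e_1,\qquad h\cdot v=hv\in e_2\cA^1e_2.
\end{gathered}
\end{equation}
Introduce new coordinates
\begin{gather*}
g_1'=g_2,\qquad g_2'=\sigma^{-1}(g_1),\qquad v'=x\sigma^{-1}(h),\\
h'=x^{-1}v,\qquad f_1'=q^{-1}f_2,\qquad f_2'=\sigma^{-1}(f_1).
\end{gather*}
Here $h'$ is defined modulo $x^{m-1}$ and $v'$ modulo $x^{m+1}$. The primed coordinates again satisfy \eqref{Eq: products}. For the first line this is immediate, and for the second it follows from
\[
\sigma(v')h'=q^{-1}hv,\qquad h'v'=\sigma^{-1}\big(\sigma(v)h\big).
\]
The differential of $\cA'$ sends $g_1'$ to $-q^{-1}(1-\sigma)g_1'$ and $g_2'$ to $-t(1-\sigma)g_2'$. Hence a datum $X$ of type $\lambda_-$ defines a twisted complex $\Phi_-X$ over $\cA'$, and the cokernel of \eqref{Eq: Hom complex} is $E_{m-1}^+(X,Y)$. This equals $E_{m-1}(X,Y)$ by Lemma \ref{Lem: basic}(1).
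\end{proof}

Let $a_0,\dots,a_{m-1}$ be the standard basis of $k^m$, and put $a=\sum_ja_jx^j$. We define
\[
P_1=\Phi_+(k,k^m;a,-t,1),\qquad P_2=G_2,\qquad A_m(q,t)=\End_{\per\cA}(P_1\oplus P_2)^{\mathrm{op}}.
\]
Concretely, this endomorphism algebra consists of the block matrices $\left(\begin{smallmatrix}g_1&v\\0&g_2\end{smallmatrix}\right)$ over $\cO$ that solve the linear equations $\delta(g_1,g_2,v)=0$.

\begin{proposition}\label{Prop: tilting}
The algebra $A=A_m(q,t)$ is basic of rank two and has dimension $m^2+m+1$. There is a triangle equivalence $\per\cA\simeq K^b(\proj A)$ sending $P_1,P_2$ to the indecomposable projective modules. Under this equivalence, $P_2$ is simple and all $\Phi_\pm X$ are two-term.
\end{proposition}

\begin{proof}
We claim that $\Hom(P_i,G_j[1])=0$ for all $i,j$. For $i=2$ this is Lemma \ref{Lem: basic}(2). For $(P_1,G_1)$, only the component $f_1$ is present, and $-t(1-\sigma)g_1$ takes all values. For $(P_1,G_2)$, the map $\delta$ is
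\[
g_2\longmapsto(h,f_2)=\big(-\sigma(g_2)a,\ (1-\sigma)g_2\big).
\]
Its second component is surjective, and constant $g_2$ give all pairs $(h,0)$. This proves the claim.

Since $P=P_1\oplus P_2$ is an iterated extension of the $G_j$, we get $\Hom(P,P[1])=0$. By Section \ref{Subsec: twisted}, $\Hom(P,P[i])=0$ for all $i\neq0$. The triangle
\begin{equation}\label{Eq: triangle}
P_2^{\,m}\to P_1\to G_1\to P_2^{\,m}[1]
\end{equation}
shows that $P$ generates $\per\cA$. Thus $P$ is a tilting object, and the equivalence follows from \cite{Ke}. By \eqref{Eq: triangle}, the objects $G_1$, $G_2$ and $G_2[1]$ are two-term. Hence so are all $\Phi_\pm X$.

For data of type $\lambda_+$ with dimensions $(d_1,d_2)$ and $(d_1',d_2')$, the complex \eqref{Eq: Hom complex} has Euler characteristic
\[
d_1d_1'+d_2d_2'+(m-1)d_2d_1'-md_1d_2'.
\]
Therefore $\End(P_1)$, $\Hom(P_2,P_1)$, $\Hom(P_1,P_2)$ and $\End(P_2)$ have dimensions $m^2-m+1$, $2m-1$, $0$ and $1$. So $\dim A=m^2+m+1$, and the module $P_2$ is one-dimensional.

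It remains to see that $\End(P_1)$ is local. The map $(g_1,g_2,v)\mapsto g_1(0)$ is an algebra homomorphism onto $k$, and we show that its kernel is nil. An endomorphism satisfies
\[
(1-\sigma)g_2=-av,\qquad\sigma(g_2)a=ag_1.
\]
Let $W_j$ be the span of $a_0,\dots,a_{j-1}$. Since $x$ divides $v$, the first equation shows that the coefficient of $x^j$ in $g_2$ has image in $W_j$, for $1\leq j<m$. If $g_1(0)=0$, the coefficient of $x^j$ in the second equation then gives $g_2(0)a_j\in W_j$, for $0\leq j<m$. Hence $\left(\begin{smallmatrix}g_1&v\\0&g_2\end{smallmatrix}\right)$ is nilpotent modulo $x$, and so it is nilpotent.
\end{proof}

\begin{example}
Let $m=2$. If $t\neq1$, solving the equations gives $\End(P_1)\cong k[\varepsilon]/(\varepsilon^3)$, with $\Hom(P_2,P_1)$ free of rank one. This is the algebra of type $\mathbb G_2$ from \cite{GLS}. Theorem \ref{Thm: classification} returns its six positive roots
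\[
(0,1),\ (1,1),\ (3,2),\ (2,1),\ (3,1),\ (1,0).
\]
At $t=1=[1]_q$, the module $\Hom(P_2,P_1)$ needs two generators, and $A_2(q,1)$ has the Kronecker algebra as a quotient.
\end{example}

\subsection{Two trees of cones}
From now on $A=A_m(q,t)$. By \eqref{Eq: triangle}, the classes $[G_1],[G_2]$ form a basis of $K_0(\proj A)$, and
\begin{equation}\label{Eq: coordinates}
z[G_1]+y[G_2]=z[P_1]-(mz-y)[P_2].
\end{equation}
For $z>0$, we call $y/z$ the \emph{slope} of this vector. Let $\mathbb H$ be the half-plane $z\geq0$.

We form two finite binary trees, with roots $+$ and $-$. Each node $\nu$ has a \emph{level} $l_\nu$, a type $\lambda_\nu=(\alpha_\nu,\beta_\nu)$, and a map $\Phi_\nu$ from data of that type to two-term complexes. These are already defined for the roots. A node of level $0$ is a leaf. Any other node $\nu$ has two children $\nu L$ and $\nu R$, of level $l_\nu-1$, with
\[
\lambda_{\nu L}=(\lambda_\nu)_L,\quad\Phi_{\nu L}=\Phi_\nu\circ L,\qquad
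\lambda_{\nu R}=(\lambda_\nu)_R,\quad\Phi_{\nu R}=\Phi_\nu\circ R.
\]
Put $U_\nu=\Phi_\nu D_1$ and $V_\nu=\Phi_\nu D_2$. Denote their classes by $\gamma_\nu$ and $\eta_\nu$, and let $C_\nu=\cone(\gamma_\nu,\eta_\nu)$.

Passing to the two children replaces $(\gamma,\eta)$ by $(\gamma,\gamma+\eta)$ and by $(\gamma+\eta,\eta)$. Hence $\gamma_\nu,\eta_\nu$ is always a basis, and the cones of the $2^m+2^{m-1}$ leaves subdivide $\mathbb H$. Let $r_\nu$ be the slope of $\gamma_\nu+\eta_\nu$.

Call $\nu$ \emph{resonant} if $l_\nu\geq2$ and $\alpha_\nu+\beta_\nu=0$. Call $\nu$ \emph{regular} if none of its proper ancestors is resonant.

\begin{lemma}\label{Lem: resonance}
The map $\nu\mapsto r_\nu$ is a bijection from the nodes of level at least $1$ onto $\cR_m\setminus\{0\}$, and from those of level at least $2$ onto $\cR_{m-1}\setminus\{0\}$. Moreover, $\alpha_\nu+\beta_\nu=0$ if and only if $t=[r_\nu]_q$.
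\end{lemma}

\begin{proof}
The constructions $L$ and $R$ change the ratio $r=\dim X_2/\dim X_1$ to $r/(r+1)$ and $r+1$. The classes of $\Phi_+X$ and $\Phi_-X$ have slopes $r$ and $-1/r$. So $r_\nu$ is obtained from $1$ by applying these maps along the path from $\nu$ to its root. This gives the bijections.

The types $\lambda_\nu$ are non-zero, so we can put $t_\nu=-\alpha_\nu/\beta_\nu\in\mathbb P^1(k)$. From the definitions,
\[
t_\nu=\frac{qt_{\nu L}}{1+qt_{\nu L}}=1+qt_{\nu R},\qquad t=t_+=-\frac1{qt_-}.
\]
These are the invertible transformations in \eqref{Eq: q-rationals}. Hence $t_\nu=1$ if and only if $t=[r_\nu]_q$.
\end{proof}

\begin{proposition}\label{Prop: nodes}
Let $\nu$ be a regular node.
\begin{enumerate}
\item There is an isomorphism $E_{l_\nu}(X,Y)\cong\Hom(\Phi_\nu X,\Phi_\nu Y[1])$ under which the class of $\xi$ defines the extension $\Phi_\nu(X*_\xi Y)$.
\item The complexes $U_\nu$ and $V_\nu$ are presilting, and
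\[
\Hom(V_\nu,U_\nu[1])=0,\qquad\dim\Hom(U_\nu,V_\nu[1])=l_\nu.
\]
\item If $\nu$ is resonant, no extension of $U_\nu$ by $V_\nu$ is presilting.
\end{enumerate}
\end{proposition}

\begin{proof}
Every regular node of positive level has $\alpha_\nu\beta_\nu\neq0$. Indeed, this holds at the roots, and the parent of any other such node is regular, has level at least $2$, and is not resonant.

Part (1) holds at the roots by Lemma \ref{Lem: roots}. If it holds at the parent of $\nu$, then Proposition \ref{Prop: reduction} and \eqref{Eq: extensions} give it at $\nu$, with $E^+_{l_\nu}$ in place of $E_{l_\nu}$. These two spaces agree by Lemma \ref{Lem: basic}(1) if $l_\nu\geq1$, and both vanish if $l_\nu=0$. Parts (2) and (3) now follow from Lemma \ref{Lem: basic}(2),(3) and the vanishing of $E_0$.
\end{proof}

The complexes $P_1[1]\oplus P_2[1]$ and $P_1[1]\oplus P_2$ are silting, the second because $\Hom(P_1,P_2)=0$. Their cones cover the half-plane $-\mathbb H$. By Proposition \ref{Prop: nodes}(2), the cone of each regular leaf is contained in a maximal cone of $\Sigma(A)$. We use these two observations in both of the following subsections.

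\subsection{The brick-finite case}
Without resonance, the two trees describe the entire $g$-fan.

\begin{theorem}\label{Thm: finite case}
Suppose that $t\neq[r]_q$ for all $r\in\cR_{m-1}$. Then $A$ is brick-directed and has exactly $3\cdot2^{m-1}$ bricks. Their dimension vectors are $(1,0)$ and the vectors $(mz-y,z)$, for $y/z\in\cR_m$ in lowest terms with $z>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem: resonance}, all nodes are regular. So finitely many maximal cones of $\Sigma(A)$ cover the plane, and there can be no others. Hence $A$ is brick-finite.

We show that the maximal cones in $\mathbb H$ are exactly the cones of the leaves. We must check that each boundary ray of a leaf is a ray of $\Sigma(A)$. This is clear for $\pm[P_2]$. It holds for $[G_1]$ because $G_1$ is presilting with endomorphism algebra $k$. The remaining rays are spanned by the vectors $\gamma_\nu+\eta_\nu$ with $l_\nu\geq1$.

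For such a node, $U_\nu$ and $V_\nu$ are presilting but their direct sum is not. By Proposition \ref{Prop: facts}(1),(2), no maximal cone contains both $\gamma_\nu$ and $\eta_\nu$. So some ray of $\Sigma(A)$ passes through the interior of $C_\nu$. If $l_\nu=1$, both children are leaves, and this ray must be spanned by $\gamma_\nu+\eta_\nu$.

If $l_\nu\geq2$, rays of $\Sigma(A)$ pass through the interiors of both $C_{\nu L}$ and $C_{\nu R}$. A maximal cone containing $\gamma_\nu+\eta_\nu$ is then spanned by a basis $\theta,\theta'$ lying in the interior of $C_\nu$. Both vectors have positive integer coordinates with respect to $\gamma_\nu,\eta_\nu$, and $\gamma_\nu+\eta_\nu$ is a non-negative integer combination of them. So it equals $\theta$ or $\theta'$.

Now start at the cone of $A$, pass through the $3\cdot2^{m-1}$ maximal cones of $\mathbb H$ in order, and end at the cone of $A[1]$. Every intermediate torsion class has one larger and one smaller mutation. We therefore obtain a descending chain of length $3\cdot2^{m-1}$ in $\tors A$. It crosses the rays with slopes in $\cR_m$, and then the ray of $-[P_2]$. By Proposition \ref{Prop: facts}(7) and \eqref{Eq: coordinates}, its labels have the stated dimension vectors, which are pairwise distinct.

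The two remaining cover relations cross the rays of $[P_2]$ and $-[P_1]$. Their labels are the simple modules, which already occur in the chain. So we have found all bricks, and the chain has length $|\brick A|$. By \cite[Theorem 1.7]{AIMP}, $A$ is brick-directed.
\end{proof}

\subsection{The brick-infinite case}
For resonant parameters we need two general lemmas. The first is a special case of the theory of general presentations of Derksen and Fei \cite{DF}. We give the short argument, which works in any characteristic.

\begin{lemma}\label{Lem: generic extension}
Let $U,V$ be presilting complexes over an algebra, with $\Hom(V,U[1])=0$. If $[U]+[V]$ lies in a cone of the $g$-fan, then some extension of $U$ by $V$ is presilting.
\end{lemma}

\begin{proof}
Put $Q^i=V^i\oplus U^i$ and $H=\Hom(Q^{-1},Q^0)$. Presilting complexes form an open subset of $H$, since the condition is the surjectivity of a linear map. This subset is non-empty. Indeed, there is a presilting complex $W$ of class $[Q^0]-[Q^{-1}]$, and Proposition \ref{Prop: facts}(2) lets us choose it so that $Q^i\cong W^i\oplus Q$ for one projective module $Q$.

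Let $H'\subseteq H$ be the affine subspace of matrices $\left(\begin{smallmatrix}d_V&*\\0&d_U\end{smallmatrix}\right)$. Its points are extensions of $U$ by $V$. Consider the action map
\[
\Aut(Q^{-1})\times\Aut(Q^0)\times H'\longrightarrow H.
\]
Its differential at $(1,1,d_V\oplus d_U)$ has cokernel
\[
\Hom(U,U[1])\oplus\Hom(V,V[1])\oplus\Hom(V,U[1])=0.
\]
So the image contains a non-empty open subset of $H$, and it meets the presilting locus.
\end{proof}

The second lemma locates almost all bricks, stable or not, from the $g$-fan. In rank two, let $\mathbf c$ be the linear isomorphism with $\mathbf c(i[P_1]-j[P_2])=(j,i)$. Then $\mathbf c(\theta)$ is orthogonal to $\theta$, and $\mathbf c$ maps $\cone([P_1],-[P_2])$ onto the non-negative quadrant.

\begin{lemma}\label{Lem: location}
Let $\Gamma$ be a brick-infinite algebra of rank two with $P_2$ simple. Let $\gamma,\eta$ be a basis of $K_0(\proj\Gamma)$ lying in $\cone([P_1],-[P_2])$. Suppose that $C=\cone(\gamma,\eta)$ contains all but finitely many maximal cones of $\Sigma(\Gamma)$. Then all but finitely many bricks have dimension vector $\mathbf c(i\gamma+j\eta)$ for some integers $i,j\geq1$.
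\end{lemma}

\begin{proof}
The torsion class $\mathcal S=\add P_2$ is comparable only with itself, $0$ and $\modu\Gamma$, since a strictly larger torsion class contains both simple modules. By Proposition \ref{Prop: facts}(4), it is a mutation of both $0$ and $\modu\Gamma$.

Let $\cU_1$ be the other mutation of $\modu\Gamma$. As long as $\cU_i\neq0$, let $\cU_{i+1}$ be the smaller mutation of $\cU_i$. By Proposition \ref{Prop: facts}(4) and induction, $\cU_i$ contains every torsion class other than $\modu\Gamma,\mathcal S,\cU_1,\dots,\cU_{i-1}$. As $\tors\Gamma$ is infinite, the sequence never reaches $0$. Dually, there is an infinite increasing sequence of functorially finite torsion classes $\cV_j$, each contained in all but finitely many torsion classes.

Choose $\cU_i$ and $\cV_j$ whose cones lie in $C$, and interior points $\theta$ and $\theta'$ of these cones. By Proposition \ref{Prop: facts}(6), all but finitely many bricks $B$ satisfy $\cT(B)\subseteq\cU_i$ and $\cV_j\subseteq{}^\perp B$. For such a brick, Proposition \ref{Prop: facts}(5) gives $\theta(B)>0>\theta'(B)$. Hence $\theta''(B)=0$ for some interior point $\theta''$ of $C$. The dimension vector of $B$ is a positive multiple of $\mathbf c(\theta'')$, so it is an interior lattice point of $\mathbf c(C)$.
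\end{proof}

We can now complete the proof of Theorem \ref{Thm: classification}.

\begin{theorem}\label{Thm: infinite case}
Suppose that $t=[r]_q$ for some $r\in\cR_{m-1}$. Then $A$ has infinitely many bricks of some dimension.

Suppose further that $r$ is unique and not an integer. Write $r=r_\nu=y/z$ in lowest terms with $z>0$. Then:
\begin{enumerate}
\item all but finitely many bricks have dimension vector in the interior of $\mathbf c(C_\nu)$, and dimension at least $(m+1)z-y$;
\item in every lattice point outside the $g$-fan, the coefficient of $[P_1]$ is at least $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $t\neq0$, we have $r\neq0$, and there is a resonant node by Lemma \ref{Lem: resonance}. A resonant node $\nu$ closest to its root is regular. By Proposition \ref{Prop: nodes}(2),(3) and Lemma \ref{Lem: generic extension}, the lattice point $\gamma_\nu+\eta_\nu$ lies outside the $g$-fan. So $A$ is brick-infinite. By \cite[Theorem A]{MP2}, any algebra whose $g$-fan misses a lattice point has infinitely many bricks of one dimension.

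Now let $\nu$ be the only resonant node. Then every leaf that does not descend from $\nu$ is regular. So finitely many maximal cones of $\Sigma(A)$ cover the complement of the interior of $C_\nu$, and all other maximal cones lie in $C_\nu$.

The nodes $+R\cdots R$ have integral $r_\nu$, so $\nu$ is not one of them. Hence $C_\nu$ lies between the ray of slope $m$ and the ray of $-[P_2]$, that is, in $\cone([P_1],-[P_2])$. Thus Lemma \ref{Lem: location} applies. For $i,j\geq1$, the vector $\mathbf c(i\gamma_\nu+j\eta_\nu)$ is componentwise at least
\[
\mathbf c(\gamma_\nu+\eta_\nu)=(mz-y,z).
\]
This proves (1). It also proves (2), because a lattice point outside the $g$-fan is an interior point of $C_\nu$.
\end{proof}

\section{Bounds in the brick-Brauer--Thrall problem}\label{Sec: Bounds}

In this last section we choose the parameters and derive the bounds stated in Section \ref{Sec: Summary}. We start with Theorem \ref{Thm: main}.

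\begin{corollary}\label{Cor: Fibonacci}
Let $m\geq3$. For all but finitely many $q\in k^\times$, the following hold.
\begin{enumerate}
\item For all but finitely many $t$, the algebra $A_m(q,t)$ is brick-directed with $3\cdot2^{m-1}$ bricks, one of which has dimension $(m+1)F_{m+1}-F_m\geq mF_{m+1}$.
\item For $t=[F_{m-1}/F_m]_q$, it has infinitely many bricks of some dimension, but only finitely many of dimension less than $(m+1)F_m-F_{m-1}\geq mF_m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Exclude the roots of unity of order less than $m$, and the exceptions in Lemma \ref{Lem: distinct} for $\cR_m$. By induction, $F_j/F_{j+1}$ has depth $j$, and it is not an integer for $j\geq2$. Apply Theorem \ref{Thm: finite case} to $F_m/F_{m+1}\in\cR_m$, and Theorem \ref{Thm: infinite case} to $F_{m-1}/F_m\in\cR_{m-1}$.
\end{proof}

\begin{corollary}\label{Cor: lower bounds}
For $d\geq64$, both $\mathsf b(d)$ and $\mathsf f(d)$ are at least $\varphi^{\sqrt d}$.
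\end{corollary}

\begin{proof}
Take $m=\lfloor\sqrt d\rfloor-1$. Then $m^2+m+1\leq d$ and $m\geq7>\varphi^4$. Since $F_m\geq\varphi^{m-2}$, we get $mF_m\geq\varphi^{m+2}\geq\varphi^{\sqrt d}$.
\end{proof}

The 2nd bBT reduces to \emph{minimal brick-infinite} algebras, namely the brick-infinite algebras whose proper quotients are all brick-finite. Our examples show that any list of these is long, even in rank two.

\begin{corollary}
For $m\geq3$, there are at least $2^{m-2}-1$ non-isomorphic minimal brick-infinite algebras of rank two and of dimension at most $m^2+m+1$.
\end{corollary}

\begin{proof}
Choose $q$ as in the proof of Corollary \ref{Cor: Fibonacci}. There are $2^{m-2}-1$ positive non-integers $r_\nu$ of depth $m-1$, and their cones $C_\nu$ have disjoint interiors. For each of them, take a minimal brick-infinite quotient of $A_m(q,[r_\nu]_q)$. It has rank two, and exactly one of its simple modules is projective. So the numbering of its simple modules is intrinsic. By Theorem \ref{Thm: infinite case}(1), almost all of its bricks have dimension vector in the interior of $\mathbf c(C_\nu)$. This determines $\nu$.
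\end{proof}

In the other direction, a bound of some kind does exist. The argument follows the idea of Gabriel's theorem that finite representation type is open \cite{Ga}, and it gives no estimate.

\begin{proposition}\label{Prop: upper bounds}
Let $d\geq1$.
\begin{enumerate}
\item Only finitely many $g$-fans occur among the brick-finite algebras of dimension at most $d$. In particular, $\mathsf b(d)<\infty$.
\item If $k$ is uncountable, then $\mathsf f(d)<\infty$ if and only if the 2nd bBT holds for all algebras of dimension at most $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may fix the rank $n$ and the dimensions of the spaces $e_iJe_j$, where $J$ is the radical. The algebra structures on $\bigoplus_ike_i\oplus J$ with these idempotents and components, and with $J$ a nilpotent ideal, form an affine variety $\mathcal X$.

(1) Write $\theta\in\mathbb Z^n$ as the difference of its positive and negative parts. The space $H_\theta$ of maps between the corresponding projective modules does not depend on the point of $\mathcal X$. For a basis $\theta_1,\dots,\theta_n$, the tuples whose direct sum is presilting form an open subset of $\mathcal X\times\prod_iH_{\theta_i}$. Its image in $\mathcal X$ is open.

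Let $\Sigma$ be the $g$-fan of a brick-finite algebra in $\mathcal X$. Intersect these images over the maximal cones of $\Sigma$, to obtain an open neighbourhood $\mathcal X_\Sigma$ of that algebra. For $\Gamma\in\mathcal X_\Sigma$, each maximal cone of $\Sigma$ lies in a cone of $\Sigma(\Gamma)$. As $\Sigma$ is complete, $\Sigma(\Gamma)$ is one of its finitely many coarsenings. The sets $\mathcal X_\Sigma$ cover the brick-finite locus, and finitely many suffice because $\mathcal X$ is noetherian. By Proposition \ref{Prop: facts}(7), a finite $g$-fan determines the dimension vectors of the bricks.

(2) The ``only if'' part is clear. By the proof of (1), the brick-infinite locus $\mathcal Z\subseteq\mathcal X$ is closed. Let $\mathcal Z_s$ be the set of algebras with infinitely many bricks of dimension $s$. The orbit of a brick structure on $k^s$ has dimension $s^2-1$. So an algebra lies in $\mathcal Z_s$ exactly when its variety of brick structures on $k^s$ has dimension at least $s^2$. By Chevalley's theorem on fibre dimensions, $\mathcal Z_s$ is constructible. The 2nd bBT says that $\mathcal Z=\bigcup_s\mathcal Z_s$. Over an uncountable field, a countable cover of a variety by constructible sets has a finite subcover.
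\end{proof}

We close with some comments on the scope of the construction.

\begin{remark}
\leavevmode
\begin{enumerate}
\item The vertex of $P_2$ is a sink. Gluing a linearly oriented quiver of type $\mathbb A$ to it, as in \cite[Section 4.3]{AIMP}, gives connected brick-finite and brick-directed algebras with exponentially large bricks in every rank $n\geq2$.
\item The brick in Corollary \ref{Cor: Fibonacci}(1) needs at least $F_{m+1}/(m+2)$ generators. So the Hom-spaces between bricks of a brick-directed algebra can also be exponentially large.
\item We do not know whether $\log\mathsf b(d)$ has order $\sqrt d$. Each Euclidean step in our construction uses up one power of $x$, and this is why the process stops. We have not found a version in higher rank that continues forever while keeping every lattice point in the $g$-fan. Such a version would disprove Demonet's conjecture.
\end{enumerate}
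\end{remark}

\end{document}
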